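\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[Hall-MHD without resistivity on the torus]
{The Hall-magnetohydrodynamic equations without resistivity
on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall and electron magnetohydrodynamic equations describe plasmas at
scales where the electrons move relative to the ions. Without resistivity
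they are quasilinear dispersive systems with a non-elliptic principal part,
and they are ill-posed near certain magnetic fields with zeros. We consider
three-component fields depending on two periodic variables. We prove that
the initial value problem is time-locally well-posed in $C^\infty$, for data
of any size and with or without viscosity, provided that the horizontal part
of the magnetic field has no zeros. We also obtain solutions of finite
Sobolev regularity and a vanishing resistivity limit. The classical energy
estimate loses one derivative, and the torus offers no local smoothing to
recover it. We remove the loss by a gauge transformation depending on the
solution, after which the derivative is lost only along the magnetic field
lines, where it can be traded for a time derivative.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

The energy estimate for a dispersive equation with derivatives in the
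nonlinearity often fails by one derivative. On Euclidean space, the local
smoothing effect can make up for this, because waves of high frequency leave
every bounded region quickly. On a compact domain they never leave, and the
solvability of the equation depends on its algebraic structure.

Onodera \cite{onodera}, building on Chihara \cite{chihara}, solved such a
problem for a fourth-order flow of closed curves. He replaced the highest
derivative of the solution by a gauged function. The correction depends on
the solution, and it is chosen so that its commutator with the principal
part cancels the terms responsible for the loss. In this paper a similar
cancellation appears in a problem in plasma physics.

Let $\TT^2=\RR^2/\ZZ^2$, with variable $z=(z_1,z_2)$. We study the initial
value problem for the incompressible Hall-magnetohydrodynamic (Hall-MHD)
equations
\begin{gather}
\left\{
\begin{aligned}
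&u_t+u\cdot\nabla u+\nabla p=B\cdot\nabla B+(\nu+\ep)\Delta u,\\
&B_t-\curl(u\times B)+\curl\big((\curl B)\times B\big)=\ep\Delta B,\\
&\dv u=\dv B=0,
\end{aligned}
\right.
\label{eq:pde}\\
(u,B)(0,z)=(u_0,B_0)(z).
\label{eq:data}
\end{gather}
The velocity $u$ and the magnetic field $B$ take values in $\RR^3$ and do not
depend on the third space variable. This is called the
$2\frac12$-dimensional setting. The scalar $p$ is the total pressure, and
$\nu\geqslant0$ is the viscosity. We are interested in the case $\ep=0$, in
which there is no resistivity; positive $\ep$ will serve as a
regularization. We call $B^h=(B_1,B_2)$ the horizontal part of $B$.

The last term on the left of the second equation is the Hall term. It was
introduced into this model by Lighthill \cite{lighthill}; see \cite{ADFL}
for a derivation. At scales where the ions can be regarded as immobile, one
drops the first equation and sets $u=0$. This gives the electron-MHD
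equation
\begin{equation}
B_t+\curl\big((\curl B)\times B\big)=\ep\Delta B,\qquad \dv B=0.
\label{eq:emhd}
\end{equation}
For $\ep=0$, its linearization at a constant field $\bar B$ has the
dispersion relation $\pm(\bar B\cdot\xi)|\xi|$, which is of second order and
not elliptic.

With positive resistivity, local well-posedness was proved by Chae, Degond
and Liu \cite{CDL}. Chae, Wan and Wu \cite{CWW} showed that a fractional
resistivity of order greater than one is enough. Dai and Babaei \cite{DB}
treated the $2\frac12$-dimensional electron-MHD equation with partial
resistivity.

Without resistivity, the first results were negative. Chae and Weng
\cite{CW} showed that on $\RR^3$ either local well-posedness fails or
singularities form in finite time. Jeong and Oh \cite{JO1} proved that
\eqref{eq:pde} and \eqref{eq:emhd} with $\ep=0$ are ill-posed in Sobolev
spaces of arbitrarily high order near stationary fields $(f(z_2),0,0)$ for
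which $f$ has a simple zero. Their result covers the periodic
$2\frac12$-dimensional setting.

The closest positive result is also due to Jeong and Oh \cite{JO2}. They
proved the local well-posedness of \eqref{eq:emhd} with $\ep=0$ on $\RR^3$
for decaying perturbations of a nonzero constant field, under nondegeneracy
and nontrapping conditions. Their proof rests on local smoothing. It applies
neither to periodic data nor to data independent of one variable. To our
knowledge, the periodic problem has remained open even for small smooth
perturbations of a constant horizontal field. Note that the
Cauchy--Kovalevskaya theorem does not apply either, since the equations are
of first order in time and of second order in space.

We solve the periodic $2\frac12$-dimensional problem for all sufficiently
regular data whose horizontal magnetic field has no zeros.

\begin{theorem}
\label{theorem:main}
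Let $\nu\geqslant0$ and $\delta,R>0$. There is $T=T(\nu,\delta,R)>0$ with the
following property. Let $k\geqslant8$ be an integer, and let
$u_0,B_0\in H^{2k+2}(\TT^2;\RR^3)$ be divergence free and satisfy
\begin{equation}
\|(u_0,B_0)\|_{H^{18}}\leqslant R,\qquad \min_{\TT^2}|B_0^h|\geqslant\delta.
\label{eq:class}
\end{equation}
Then \eqref{eq:pde}--\eqref{eq:data} with $\ep=0$ has a unique solution such
that
\begin{equation}
\p_t^m(u,B)\in L^\infty(0,T;H^{k-m}),\qquad 0\leqslant m\leqslant k.
\label{eq:regularity}
\end{equation}
The field $B^h$ has no zeros on $[0,T]\times\TT^2$. If the data are smooth,
then $(u,B)\in C^\infty([0,T]\times\TT^2)$, and the solution depends
continuously on the data in the $C^\infty$ topology. The same statements hold
for the electron-MHD equation \eqref{eq:emhd} with $\ep=0$.
\end{theorem}

\noindent\underline{Notation.}
We write $\|\cdot\|$ for the spatial $L^2$-norm at a fixed time. The symbol
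$\nabla$ denotes spatial derivatives only. Multi-indices
$\alpha,\gamma,\mu$ refer to time and to both space variables, and
\[
\tn{f}_m^2=\sum_{|\alpha|\leqslant m}\|\p^\alpha f(t)\|^2 .
\]
Derivatives and norms are taken in the variables on which the function
depends. On $\TT^2$ we put $\nabla^\perp=(-\p_{z_2},\p_{z_1})$ and
$\{f,g\}=\nabla^\perp f\cdot\nabla g$. Repeated indices $i,l\in\{1,2\}$ are
summed.

\begin{remark}
By \cite{JO1}, the hypothesis on $B_0^h$ cannot be dropped. Nor can it be
weakened to $\min|B_0|>0$, because adding a constant to $B_3$ maps solutions
to solutions.
\end{remark}

\begin{remark}
\label{remark:limit}
For $0<\ep\leqslant1$, the solutions $(u^\ep,B^\ep)$ with the same data exist
on the same interval $[0,T]$ and satisfy \eqref{eq:regularity} uniformly in
$\ep$. Moreover,
$\sup_{[0,T]}\|(u^\ep-u,B^\ep-B)\|\leqslant C\ep$.
\end{remark}

\begin{remark}
\label{remark:continuation}
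A smooth solution with $\ep=0$ and $\min|B_0^h|>0$ can be continued as long
as its $H^{18}$-norm stays bounded.
\end{remark}

\begin{remark}
The exponent $2k+2$ is used only to bound $k$ time derivatives of the
solution at $t=0$. The energy estimate itself loses no derivatives. We have
not optimized the exponents, and we do not claim that a fixed space $H^s$ is
preserved by the flow. We make no claim about data depending on all three
variables.
\end{remark}

We explain the idea for \eqref{eq:emhd} with $\ep=0$. Write
$B=(\nabla^\perp\psi,b)$ and $D=\{\psi,\cdot\}=B\cdot\nabla$. The equation
becomes
\begin{equation}
\psi_t=Db,\qquad b_t=-D\Delta\psi .
\label{eq:model}
\end{equation}
Since $D$ is skew-adjoint, the principal terms cancel in the estimate for
$\|\nabla\p^\alpha\psi\|^2+\|\p^\alpha b\|^2$. The commutators
$[\p^\alpha,D]$, however, lose one derivative. Choose a vector field $Y$ with
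$Y\psi=1$, which is possible when $B^h$ has no zeros. For any coordinate
derivative $\p$ we have
\[
[\p,D]=c_1D-(D\p\psi)\,Y,\qquad
[(\p\psi)Y,D]=c_2D-(D\p\psi)\,Y
\]
with scalar functions $c_1,c_2$. The terms transversal to the field lines
agree. Hence the gauged derivative
\begin{equation}
\Gamma=\p-(\p\psi)\,Y
\label{eq:gauge}
\end{equation}
satisfies $[\Gamma,D]=(c_1-c_2)D$, and so does $Y$ with another coefficient.
If we differentiate only with these fields, the extra derivative always falls
along $D$. The equation \eqref{eq:model} expresses such a derivative through
a time derivative of the solution. The estimate therefore closes if time
derivatives are included in the energy.

The fields \eqref{eq:gauge} have limited regularity, so the highest
derivatives of their coefficients must also be tracked. We do this by taking
$\psi$ itself as a coordinate. The gauged derivatives then become multiples
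of coordinate derivatives, and the new unknown is the displacement $\eta$ of
the field lines. The current $\Delta\psi$ turns out to be the variational
derivative of the magnetic energy with respect to $\eta$. This identity
supplies the cancellation of the subprincipal terms. The velocity is
estimated in the original coordinates, by viscosity if $\nu>0$, and through
the transported vector $B+\curl u$ if $\nu=0$.

Several of these tools are classical. The use of a stream function as a
coordinate goes back to von Mises \cite{mises} and is common in plasma
physics. Corrections like \eqref{eq:gauge} are related to Alinhac's good
unknown \cite{alinhac}. Liu, Xie and Yang \cite{LXY} used a nonvanishing
magnetic field and its stream function to remove a loss of derivatives in
the MHD boundary layer equations. Energies made of time derivatives, combined
with elliptic estimates, appear for instance in \cite{DH}. The vector
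$B+\curl u$ is well known in Hall-MHD; see \cite{turner}.

Section~\ref{section:existence} constructs solutions with bounds that are
uniform in $\ep$. Section~\ref{section:proof} estimates the difference of two
solutions and finishes the proof of Theorem~\ref{theorem:main}.

\section{Construction of a time-local solution}
\label{section:existence}

In this section we prove the following statement.

\begin{theorem}
\label{theorem:existence}
There is $T=T(\nu,\delta,R)>0$ such that, for all data as in
Theorem~\ref{theorem:main} and all $\ep\in[0,1]$, the problem
\eqref{eq:pde}--\eqref{eq:data} has a solution on $[0,T]$ with
\begin{equation}
\operatorname*{ess\,sup}_{0\leqslant t\leqslant T}\tn{(u,B)}_k\leqslant C_k,
\qquad |B^h|\geqslant c>0.
\label{eq:uniform}
\end{equation}
Here $c$ depends only on $\nu,\delta,R$, and $C_k$ depends in addition on $k$
and on a bound for $\|(u_0,B_0)\|_{H^{2k+2}}$. The same holds for
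\eqref{eq:emhd}.
\end{theorem}

The proof has six steps. Until the end of Step~6 we assume that the data are
smooth and that $\ep\in(0,1]$. For \eqref{eq:emhd}, one sets $u=0$ throughout
and omits the estimates for $u$.

\medskip
\noindent\textbf{1. The regularized problem.}

\begin{lemma}
\label{lemma:parabolic}
The problem \eqref{eq:pde}--\eqref{eq:data} has a smooth solution on a
maximal interval $[0,T_\ep)$. If $T_\ep<\infty$, then
$\|\nabla(u,B)\|_{L^\infty}$ is unbounded on this interval.
\end{lemma}

\begin{proof}
This is the energy argument of \cite{CDL}. Let $\p^\gamma$ be a spatial
derivative of order at most $m$. The vector $(\curl\p^\gamma B)\times B$ is
orthogonal to $\curl\p^\gamma B$. Hence Moser's commutator inequality gives
\[
\Big|\int\p^\gamma\big((\curl B)\times B\big)\cdot\curl\p^\gamma B\,dz\Big|
\leqslant C_m\|\nabla B\|_{L^\infty}\|B\|_{H^m}\|\nabla B\|_{H^m}.
\]
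The last factor is absorbed by the resistivity, and the other terms are those
of the usual MHD equations. Thus
\[
\frac{d}{dt}\|(u,B)\|_{H^m}^2\leqslant
C_{m,\ep}\big(1+\|\nabla(u,B)\|_{L^\infty}^2\big)\|(u,B)\|_{H^m}^2 .
\]
The Fourier--Galerkin approximations satisfy the same inequality. The case
$m=3$ gives local existence, and the cases $m\geqslant3$ give smoothness and
the continuation criterion.
\end{proof}

The means of $u$ and $B$ are constant in time. We can therefore write
$B=(\nabla^\perp\psi,b)$, where $\psi(t,z)-\kappa\cdot z$ is periodic and
$\kappa\in\RR^2$ is constant. Then $\curl B=(-\nabla^\perp b,\Delta\psi)$.
With $v=u-\curl B$, the second equation of \eqref{eq:pde} reads
\begin{equation}
B_t+v\cdot\nabla B-B\cdot\nabla v=\ep\Delta B.
\label{eq:frozen}
\end{equation}
Since $\dv v=0$, we have
$\nabla^\perp(v\cdot\nabla\psi)=v\cdot\nabla B^h-B\cdot\nabla v^h$. After
adding to $\psi$ a function of $t$ that vanishes at $t=0$, we obtain
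\begin{align}
\psi_t+u\cdot\nabla\psi&=\{\psi,b\}+\ep\Delta\psi,
\label{eq:psi}\\
b_t+u\cdot\nabla b&=\{\psi,u_3-\Delta\psi\}+\ep\Delta b.
\label{eq:b}
\end{align}

\medskip
\noindent\textbf{2. Coordinates adapted to the field lines.}

We need a coordinate that is monotone along every field line. The averaging
in the next proof is the standard construction of a cross-section;
compare \cite{schwartzman}. We write $\kappa^\perp=(-\kappa_2,\kappa_1)$.

\begin{lemma}
\label{lemma:chart}
Let $\psi_0\in C^3(\RR^2)$ have no critical points, and let
$\psi_0-\kappa\cdot z$ be periodic. Then $\kappa\ne0$, and there are smooth
functions $\theta,\bar\psi$ such that
\[
\{\theta,\psi_0\}>0,\qquad \{\theta,\bar\psi\}>0,
\]
and such that $\bar\psi-\kappa\cdot z$ and one of
$\theta\pm\kappa^\perp\cdot z$ are periodic.
\end{lemma}

\begin{proof}
A periodic function has a critical point, so $\kappa\neq0$. Let $X_t$ and
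$Y_s$ be the flows on $\RR^2$ of the periodic vector fields
$\nabla^\perp\psi_0$ and $\nabla\psi_0/|\nabla\psi_0|^2$. Then
$\psi_0(Y_sz)=\psi_0(z)+s$. Hence, for each level set $\Sigma$ of $\psi_0$,
the map $(s,z)\mapsto Y_sz$ is a homeomorphism from $\RR\times\Sigma$ onto
$\RR^2$. So $\Sigma$ is connected and is not a circle. It is therefore a
single non-periodic orbit of $X_t$.

It follows that $(t,s)\mapsto X_tY_s0$ is a bijective local diffeomorphism of
$\RR^2$. The first component $\tau$ of its inverse is continuous and
satisfies $\tau(X_tz)=\tau(z)+t$. Suppose that $|X_tz-z|\leqslant r$. After a
lattice translation we may assume $z\in[0,1]^2$, and then
$|t|\leqslant2\max_{|z'|\leqslant r+2}|\tau(z')|$. Thus $|X_tz-z|\to\infty$
as $t\to\infty$, uniformly in $z$.

On the other hand, $\kappa\cdot(X_tz-z)$ is bounded, because $\psi_0$ is
constant on orbits. Hence there is $t_0>0$ such that
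$\kappa^\perp\cdot(X_{t_0}z-z)\neq0$ for all $z$. Put
\[
\theta_0(z)=\frac1{t_0}\int_0^{t_0}\kappa^\perp\cdot X_tz\,dt .
\]
Then $\theta_0-\kappa^\perp\cdot z$ is periodic, and
$\{\psi_0,\theta_0\}=t_0^{-1}\kappa^\perp\cdot(X_{t_0}z-z)$ has no zeros. We
obtain $\theta$ and $\bar\psi$ by mollifying $\pm\theta_0$ and $\psi_0$.
\end{proof}

We apply the lemma to $\psi_0=\psi(0)$, and normalize $\psi_0-\bar\psi$ to
have mean zero. The choice can be made uniformly over the class
\eqref{eq:class}. Indeed, the same $\theta$ works for all fields that are
$C^1$-close to $B_0^h$, if we add to $\bar\psi$ the small linear function
needed to adjust $\kappa$. The fields $B_0^h$ in the class form a precompact
set in $C^1$, whose closure consists of fields without zeros. So finitely
many compact families of pairs $(\theta,\bar\psi)$ suffice, and
$\{\theta,\psi_0\}$ has a uniform positive lower bound. Constants depending
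on $(\theta,\bar\psi)$ will be uniform over these families.

The map $\Theta=(\theta,\bar\psi)$ is a local diffeomorphism of $\RR^2$. It
is the sum of an invertible linear map and a periodic map, so it is proper,
and hence a diffeomorphism. It descends to a diffeomorphism
$\TT^2\to\RR^2/\Lambda$ for a lattice $\Lambda$. As long as
$\{\theta,\psi(t)\}>0$, the same is true, with the same lattice, of
\[
\Psi_t:\ z\longmapsto q=(x,y)=(\theta(z),\psi(t,z)).
\]
We work on such a time interval. Put $\Phi_t=\Psi_t^{-1}$ and
\[
\beta=b\circ\Phi,\quad J=(\Delta\psi)\circ\Phi,\quad U=u\circ\Phi,\quad
h=\bar\psi\circ\Phi,\quad j=\frac1{\{\theta,\psi\}}\circ\Phi .
\]
On $\RR^2/\Lambda$ we write $(\p_1,\p_2)=(\p_x,\p_y)$. If we take
$Y=\{\theta,\cdot\}/\{\theta,\psi\}$ in \eqref{eq:gauge}, then $Y=\p_y$, and
the gauged derivatives are $\p_t$ at fixed $q$ and multiples of $\p_x$.

We have $dz=j\,dq$. For a function $g$ with $\tilde g=g\circ\Phi$, the chain
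rule and \eqref{eq:psi} give
\begin{equation}
\begin{aligned}
\{\psi,g\}\circ\Phi&=-j^{-1}\tilde g_x,\\
(g_t+u\cdot\nabla g)\circ\Phi
&=\tilde g_t+V\tilde g_x+(\ep J-j^{-1}\beta_x)\tilde g_y,\\
(\Delta g)\circ\Phi&=j^{-1}\p_i(G^{il}\p_l\tilde g).
\end{aligned}
\label{eq:chain}
\end{equation}
Here $V=(u\cdot\nabla\theta)\circ\Phi$, and
$G^{il}=j\,(\nabla\Psi^i\cdot\nabla\Psi^l)\circ\Phi$ is positive definite.

Let $\rho=\{\theta,\bar\psi\}^{-1}\circ\Theta^{-1}$, so that
$j=\rho(x,h)h_y$. We measure the displacement of the field lines by the
$\Lambda$-periodic function
\begin{equation}
\eta(t,x,y)=\int_y^{h(t,x,y)}\rho(x,s)\,ds .
\label{eq:eta}
\end{equation}
Its derivatives are
\begin{equation}
\eta_t=\rho(x,h)h_t,\quad
\eta_x=\rho(x,h)h_x+\int_y^h\rho_x\,ds,\quad
\eta_y=j-\rho(x,y).
\label{eq:deta}
\end{equation}
Since $\rho$ has a positive lower bound, $h$ and $\Phi=\Theta^{-1}(x,h)$ are
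smooth functions of $(q,\eta)$. Consequently $j$, $G$ and $B^h\circ\Phi$ are
smooth functions of $(q,\eta,\nabla\eta)$ on the set where $j>0$.

Apply the second formula of \eqref{eq:chain} to $g=\bar\psi$, multiply by
$\rho(x,h)$, and use \eqref{eq:deta}. Then apply \eqref{eq:chain} to
\eqref{eq:b} and multiply by $j$. The results are
\begin{gather}
\eta_t+V\eta_x=\beta_x-\ep jJ+f,
\label{eq:sys1}\\
j(\beta_t+V\beta_x)-\beta_x\beta_y
=J_x-\p_xU_3+\ep\,\p_i(G^{il}\p_l\beta)-\ep jJ\beta_y,
\label{eq:sys2}
\end{gather}
where $f=\rho(x,h)(u\cdot\nabla\bar\psi)\circ\Phi+V\int_y^h\rho_x\,ds$. Both
$V$ and $f$ are linear in $U$, with coefficients that are smooth functions of
$(q,\eta)$.

\begin{lemma}
\label{lemma:variational}
There is a smooth function $F(q,\eta,p)$, periodic in $q$ and defined for
$p_2+\rho(q)>0$, such that the matrix $a^{il}=F_{p_ip_l}$ is positive
definite and
\begin{equation}
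J=-\p_i\big(F_{p_i}(q,\eta,\nabla\eta)\big)+F_\eta(q,\eta,\nabla\eta).
\label{eq:J}
\end{equation}
\end{lemma}

\begin{proof}
At the point $(x,h)$, the gradient of $\psi\circ\Theta^{-1}$ is
$(-h_x,1)/h_y$. Hence
\[
\frac12\int|\nabla\psi|^2dz=\int F\,dq,\qquad
F=\frac{c_1(h_x-c_2)^2+c_3}{h_y},
\]
where $c_1>0$, $c_2$ and $c_3>0$ are smooth functions of $(x,h)$. The Hessian
of $F$ in $(h_x,h_y)$ is positive definite for $h_y>0$. By \eqref{eq:deta},
$\nabla h$ is an invertible affine function of $\nabla\eta$ for fixed
$(q,\eta)$. So $F$ has the required form, and $a^{il}$ is positive definite.

Now vary $\eta$, and denote variations by a dot. Differentiating
$(\psi\circ\Theta^{-1})(x,h)=y$ gives $\dot\psi\circ\Phi=-\dot h/h_y$, and
$\dot\psi$ is periodic. The variation of the energy is therefore
\[
-\int\Delta\psi\,\dot\psi\,dz=\int J\,\frac{\dot h}{h_y}\,j\,dq
=\int J\,\dot\eta\,dq .
\]
This is \eqref{eq:J}.
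\end{proof}

\medskip
\noindent\textbf{3. Products and compositions.}

Fix $k\geqslant8$, and put $W=(\eta,\nabla\eta,\beta)$. We use the quantities
\begin{align*}
L_k&=\tn{W}_{k-1}+\tn{u}_{k-1}+(\min j)^{-1},
& w_k&=1+\tn{W}_k,\\
M_k&=w_k+\tn{u}_k+\tn{\nabla u}_k,
& S_k&=\tn{\nabla^2\eta}_k+\tn{\nabla\beta}_k .
\end{align*}
We write $P\lesssim Q$, or $P=\mathcal O(Q)$, if $|P|\leqslant CQ$ with a
constant depending only on $k$, $\nu$, $(\theta,\bar\psi)$ and an upper bound
for $L_k$. Such constants never depend on $\ep$.

By the Sobolev embedding, all derivatives of $W$ and $u$ of order at most
$k-3$ are $\mathcal O(1)$ in $L^\infty$. In particular $j$, $a^{il}$ and
$G^{il}$ are uniformly positive and have bounded first derivatives. Since
$(k+2)/2\leqslant k-3$, we have the following rule.
\begin{itemize}
\item[(P)] Consider a product of derivatives of $W$ and $u$ in which the
orders of any two factors add up to at most $k+2$. Then all the factors
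except one of highest order are $\mathcal O(1)$ in $L^\infty$.
\end{itemize}
The next lemma shows that (P) also applies to derivatives of $U$ and $B$.

\begin{lemma}
\label{lemma:composition}
We have $\tn{U}_k+\tn{\nabla U}_k\lesssim M_k$ and $\tn{B}_k\lesssim w_k$.
The derivatives of $U$ and $B$ of order at most $k-3$ are $\mathcal O(1)$ in
$L^\infty$.
\end{lemma}

\begin{proof}
Composition with $\Phi$ or $\Psi$ changes $L^2$-norms by bounded factors. By
induction on $|\alpha|\geqslant1$, the derivative $\p^\alpha U$ is a sum of
terms
\[
c(q,\eta)\,(\p^\mu u)\circ\Phi\,\prod_n\p^{\gamma_n}\eta,\qquad
|\mu|,|\gamma_n|\geqslant1,\quad
|\mu|+\sum_n(|\gamma_n|-1)\leqslant|\alpha|,
\]
with $c$ smooth. If $|\alpha|\leqslant k+1$, rule (P) applies. A factor of
order $k+1$ occurs only if all the derivatives fall on it. If $\p^\alpha$
contains a spatial derivative, such a factor is thus a $k$-th derivative of
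$\nabla u$ or of $\nabla\eta$. This proves the bounds for $U$.

Next, $B\circ\Phi$ is a smooth function of $(q,W)$. In the coordinates
$(t,q)$, the derivatives $\p_t,\p_{z_1},\p_{z_2}$ of the original coordinates
are vector fields whose coefficients are smooth functions of
$(q,\eta,\eta_t,\nabla\eta)$. In $(\p^\alpha B)\circ\Phi$, these coefficients
are differentiated at most $|\alpha|-1$ times. So $(\p^\alpha B)\circ\Phi$ is
a sum of products of derivatives of $W$ of order at most $|\alpha|$, with
bounded coefficients. The orders of any two factors add up to at most
$|\alpha|+1$. Rule (P) gives the bound for $\tn{B}_k$, and the $L^\infty$
bounds follow from the same expansions.
\end{proof}

Since $V$ and $f$ are linear in $U$, we also get
\begin{equation}
\tn{(V,f)}_k+\tn{\nabla(V,f)}_k\lesssim M_k .
\label{eq:Vf}
\end{equation}

\medskip
\noindent\textbf{4. The gauged energy estimate for the magnetic field.}

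Let $A\varphi=-\p_i(a^{il}\p_l\varphi)$. The coefficients are uniformly
elliptic and Lipschitz, so the standard $H^2$-estimate gives
\begin{equation}
\|\nabla^2\varphi\|\lesssim\|a^{il}\p_i\p_l\varphi\|+\|\nabla\varphi\|
\lesssim\|A\varphi\|+\|\nabla\varphi\|.
\label{eq:elliptic}
\end{equation}
For $|\alpha|=k$, our gauged functions are $\eta_\alpha=\p^\alpha\eta$ and
$\beta_\alpha=\p^\alpha\beta$. The next lemma contains the two facts that
remove the loss of derivatives. The first says that the loss occurs only in
the direction $\p_x$ of the field lines. The second says that a derivative in
this direction can be recovered from the equation.

\begin{lemma}
\label{lemma:key}
For $|\alpha|=k$ we have $\p^\alpha J=A\eta_\alpha+R_\alpha$, where
\begin{equation}
\|R_\alpha\|\lesssim w_k,\qquad
\|\p_xR_\alpha\|\lesssim w_k+\tn{\nabla^2\eta_x}_{k-1}.
\label{eq:R}
\end{equation}
Moreover,
\begin{equation}
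\tn{\nabla^2\eta_x}_{k-1}\lesssim M_k+\ep S_k .
\label{eq:recover}
\end{equation}
\end{lemma}

\begin{proof}
Expanding \eqref{eq:J}, we get
\begin{equation}
J=-a^{il}\p_i\p_l\eta+H(q,\eta,\nabla\eta),\qquad
H=F_\eta-F_{p_i\eta}\,p_i-F_{p_iq_i}.
\label{eq:Jexp}
\end{equation}
In $\p^\alpha J$, the terms in which all $k$ derivatives fall on one factor
$\nabla^2\eta$ or $\nabla\eta$ are
\begin{equation}
-a^{il}\p_i\p_l\eta_\alpha
+\sum_{m=1}^2\big(H_{p_m}-F_{p_ip_lp_m}\p_i\p_l\eta\big)\p_m\eta_\alpha .
\label{eq:top}
\end{equation}
The two terms $\pm F_{\eta p_m}$ in $H_{p_m}$ cancel, which leaves
$H_{p_m}=-F_{p_ip_m\eta}\p_i\eta-F_{p_ip_mq_i}$. Hence the coefficient of
$\p_m\eta_\alpha$ in \eqref{eq:top} equals $-\p_i(a^{im})$, and
\eqref{eq:top} is exactly $A\eta_\alpha$.

The remaining terms form $R_\alpha$. Each is a smooth function of
$(q,\eta,\nabla\eta)$ times a product of factors
\[
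\p^\gamma\nabla^2\eta\ \ (|\gamma|\leqslant k-1),\qquad
\p^\gamma\nabla\eta\ \ (|\gamma|\leqslant k-1),\qquad
\p^\gamma\eta\ \ (|\gamma|\leqslant k).
\]
As derivatives of $W$, these factors have total order at most $k+1$, and each
is bounded in $L^2$ by $\tn{W}_k$. After one more derivative $\p_x$ the total
order is at most $k+2$. The only new factors not bounded by $\tn{W}_k$ are
$\p^\gamma\nabla^2\eta_x$ with $|\gamma|=k-1$. So (P) gives \eqref{eq:R}.

To prove \eqref{eq:recover}, solve \eqref{eq:sys2} for $J_x$. Apart from
$\ep\,\p_i(G^{il}\p_l\beta)$, the resulting expression involves at most first
derivatives of $W$ and $U$. Therefore (P), Lemma~\ref{lemma:composition} and
\eqref{eq:Vf} give
\[
\tn{J_x}_{k-1}\lesssim M_k+\ep S_k .
\]
On the other hand, for $|\gamma|\leqslant k-1$, \eqref{eq:Jexp} and (P) give
\[
\|\p^\gamma J_x+a^{il}\p_i\p_l\p^\gamma\eta_x\|\lesssim w_k .
\]
Now apply \eqref{eq:elliptic} to $\varphi=\p^\gamma\eta_x$.
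\end{proof}

We define the gauged energy by
\[
E_k=\sum_{|\alpha|=k}\int\big(\eta_\alpha^2
+a^{il}\p_i\eta_\alpha\p_l\eta_\alpha+j\beta_\alpha^2\big)\,dq
+\tn{W}_{k-1}^2 .
\]
It satisfies $\tn{W}_k^2\lesssim E_k\lesssim\tn{W}_k^2$.

\begin{proposition}
\label{proposition:energy}
We have $\dfrac{d}{dt}E_k\leqslant C\,w_kM_k$, where $C=\mathcal O(1)$.
\end{proposition}

\begin{proof}
Let $|\alpha|=k$. Applying $\p^\alpha$ to \eqref{eq:sys1} and
\eqref{eq:sys2}, we obtain
\begin{align}
\p_t\eta_\alpha+V\p_x\eta_\alpha
&=\p_x\beta_\alpha-\ep jA\eta_\alpha+r_1+\ep r_2,
\label{eq:lin1}\\
j\p_t\beta_\alpha+X\cdot\nabla\beta_\alpha
&=\p_xA\eta_\alpha+\ep\,\p_i(G^{il}\p_l\beta_\alpha+s^i)+r_3+\ep r_4,
\label{eq:lin2}
\end{align}
where $X=(jV-\beta_y,-\beta_x)$ and
\begin{align*}
r_1&=\p^\alpha f-[\p^\alpha,V]\eta_x,\qquad
r_2=-jR_\alpha-[\p^\alpha,j]J,\\
r_3&=\p_xR_\alpha-\p^\alpha\p_xU_3-[\p^\alpha,j]\beta_t
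-[\p^\alpha,jV]\beta_x\\
&\quad+\big(\p^\alpha(\beta_x\beta_y)-\beta_y\p_x\beta_\alpha
-\beta_x\p_y\beta_\alpha\big),\\
r_4&=-\p^\alpha(jJ\beta_y),\qquad s^i=[\p^\alpha,G^{il}]\p_l\beta .
\end{align*}
Rule (P) applies to all these terms and to $\nabla r_1$. We check the factors
of highest order.
\begin{itemize}
\item In $r_1$ and $\nabla r_1$ they are derivatives of order at most $k$ of
$W$, $V$, $f$, $\nabla V$ and $\nabla f$.
\item In $r_2$ and $s^i$ they are derivatives of $W$ of order at most $k$.
\item In $r_3-\p_xR_\alpha$ they are derivatives of order at most $k$ of $W$,
$V$ and $\nabla U$.
\item In $r_4$ the only factors not bounded by $\tn{W}_k$ are
$\nabla^2\eta_\alpha$ and $\p_y\beta_\alpha$.
\end{itemize}
Together with Lemmas~\ref{lemma:composition} and \ref{lemma:key} and
\eqref{eq:Vf}, this gives
\begin{equation}
\begin{gathered}
\|r_1\|_{H^1}\lesssim M_k,\qquad \|r_2\|+\|s^i\|\lesssim w_k,\\
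\|r_3\|\lesssim M_k+\ep S_k,\qquad \|r_4\|\lesssim w_k+S_k .
\end{gathered}
\label{eq:remainders}
\end{equation}

Put $\mathcal R=w_kM_k+\ep w_kS_k$. Multiply \eqref{eq:lin1} by
$A\eta_\alpha$ and integrate. Integration by parts and the symmetry of
$a^{il}$ give
\[
\int A\eta_\alpha\,V\p_x\eta_\alpha\,dq=\mathcal O(\|\nabla\eta_\alpha\|^2),
\qquad
\int A\eta_\alpha\,r_1\,dq=\mathcal O(\|\nabla\eta_\alpha\|\,\|\nabla r_1\|).
\]
Since $\p_ta^{il}$ is bounded and $\|A\eta_\alpha\|\lesssim w_k+S_k$, we get
\begin{equation}
\begin{split}
\frac12\frac{d}{dt}\int a^{il}\p_i\eta_\alpha\p_l\eta_\alpha\,dq
&+\ep\int j\,(A\eta_\alpha)^2dq\\
&=\int A\eta_\alpha\,\p_x\beta_\alpha\,dq+\mathcal O(\mathcal R).
\end{split}
\label{eq:en1}
\end{equation}
Next, multiply \eqref{eq:lin2} by $\beta_\alpha$ and integrate. Since $j_t$
and $\dv X$ are bounded, \eqref{eq:remainders} gives
\begin{equation}
\begin{split}
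\frac12\frac{d}{dt}\int j\beta_\alpha^2\,dq
&+\ep\int G^{il}\p_i\beta_\alpha\p_l\beta_\alpha\,dq\\
&=-\int A\eta_\alpha\,\p_x\beta_\alpha\,dq+\mathcal O(\mathcal R).
\end{split}
\label{eq:en2}
\end{equation}
The integrals on the right of \eqref{eq:en1} and \eqref{eq:en2} cancel.

Multiplying \eqref{eq:lin1} by $\eta_\alpha$, and moving $\p_x$ from
$\beta_\alpha$ to $\eta_\alpha$, gives
$\frac{d}{dt}\|\eta_\alpha\|^2=\mathcal O(\mathcal R)$. Also,
$\frac{d}{dt}\tn{W}_{k-1}^2\leqslant2w_k^2$. Put
\[
D_k^2=\sum_{|\alpha|=k}\big(\|A\eta_\alpha\|^2+\|\nabla\beta_\alpha\|^2\big).
\]
By \eqref{eq:elliptic}, $S_k\lesssim w_k+D_k$. Summing over $\alpha$, we
arrive at
\[
\frac{d}{dt}E_k+C^{-1}\ep D_k^2\leqslant C\,w_kM_k+C\ep\,w_kD_k .
\]
Young's inequality absorbs the last term.
\end{proof}

\medskip
\noindent\textbf{5. The estimate for the velocity.}

Put $Z=B+\curl u$, and define
\[
N_k^2=1+E_k+
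\begin{cases}
\tn{u}_k^2&\text{if }\nu>0,\\
\tn{Z}_k^2&\text{if }\nu=0.
\end{cases}
\]
We claim that
\begin{equation}
\tn{W}_k+\tn{u}_k+\tn{B}_k\lesssim N_k,\qquad
\frac{d}{dt}N_k^2\leqslant CN_k^2,\quad C=\mathcal O(1).
\label{eq:closed}
\end{equation}

Suppose first that $\nu>0$. The first estimate follows from
Lemma~\ref{lemma:composition}. Write the nonlinear terms in the equation for
$u$ as $\dv(B\otimes B-u\otimes u)$. The pressure drops out of the energy
estimate, and (P) gives
\[
\frac{d}{dt}\tn{u}_k^2+2\nu\tn{\nabla u}_k^2
\leqslant2\,\tn{B\otimes B-u\otimes u}_k\tn{\nabla u}_k
\lesssim N_k\tn{\nabla u}_k .
\]
We also have $w_kM_k\lesssim N_k^2+N_k\tn{\nabla u}_k$. Adding
Proposition~\ref{proposition:energy} and using Young's inequality, we obtain
\eqref{eq:closed}.

Now suppose that $\nu=0$. Since $u$ is divergence free,
\[
\tn{\nabla u}_k=\tn{\curl u}_k\leqslant\tn{Z}_k+\tn{B}_k\lesssim N_k .
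\]
The mean of $u$ is constant in time, so Poincar\'e's inequality gives
$\tn{u}_k\lesssim N_k$. Thus $M_k\lesssim N_k$. Add the curl of the first
equation of \eqref{eq:pde} to the second equation. The Lorentz force cancels
the Hall term, and
\[
Z_t+u\cdot\nabla Z-Z\cdot\nabla u=\ep\Delta Z .
\]
For $|\alpha|\leqslant k$, the terms $[\p^\alpha,u]\cdot\nabla Z$ and
$\p^\alpha(Z\cdot\nabla u)$ are products of total order at most $k+2$ in
$(u,B)$. Each factor is a derivative of order at most $k$ of $u$, $\nabla u$
or $Z$. By (P), these terms are $\mathcal O(N_k)$ in $L^2$. Hence
$\frac{d}{dt}\tn{Z}_k^2\leqslant CN_k^2$, and
Proposition~\ref{proposition:energy} again gives \eqref{eq:closed}.

\medskip
\noindent\textbf{6. The existence time and the passage to the limit.}

We first bound $L_k(0)$ and $N_k(0)$. The space $H^s(\TT^2)$ is an algebra
for $s\geqslant2$, and the Leray projection is bounded on it. By
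\eqref{eq:pde} and induction on $m$, the functions $\p_t^m(u,B)(0)$ are
bounded in $H^{2k+2-2m}$ for $m\leqslant k$. The bounds depend only on $k$,
$\nu$ and $\|(u_0,B_0)\|_{H^{2k+2}}$. By \eqref{eq:psi},
$\tn{\psi-\bar\psi}_k$ is bounded at $t=0$ as well.

By \eqref{eq:eta}, $W\circ\Psi$ is a smooth function of
$(z,\psi-\bar\psi,\nabla\psi,b)$ on the set where $\{\theta,\psi\}>0$. In the
coordinates $(t,z)$, the derivatives $\p_t,\p_x,\p_y$ of the adapted
coordinates are vector fields whose coefficients are smooth functions of
$(z,\psi_t,\nabla\psi)$. The second half of the proof of
Lemma~\ref{lemma:composition}, with the two coordinate systems interchanged,
therefore bounds $\tn{W}_k$ at $t=0$. So $L_k(0)$ and $N_k(0)$ are bounded
independently of $\ep$. In particular,
\[
L_8(0)+N_8(0)\leqslant K
\]
for some $K=K(\nu,\delta,R)$.

Let $T_\ep^\star$ be the supremum of the times $t<T_\ep$ such that
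$\{\theta,\psi\}>0$ and $L_8\leqslant K+1$ on $[0,t]$. On $[0,T_\ep^\star)$,
the constants in \eqref{eq:closed} with $k=8$ depend only on $\nu,\delta,R$.
Hence $N_8(t)\leqslant Ke^{Ct}$. The time derivatives of $\tn{W}_7$ and
$\tn{u}_7$ are bounded by $\tn{W}_8$ and $\tn{u}_8$, and $j_t=\eta_{ty}$ is
bounded. It follows that
\[
L_8(t)\leqslant K+C'\int_0^te^{Cs}\,ds .
\]
Choose $T=T(\nu,\delta,R)>0$ so that the right side is at most $K+\frac12$
for $t\leqslant T$.

Suppose that $T_\ep^\star\leqslant T$. Then $\tn{(u,B)}_8$ is bounded on
$[0,T_\ep^\star)$, so Lemma~\ref{lemma:parabolic} gives
$T_\ep>T_\ep^\star$. The function $j$ is bounded above, so $\{\theta,\psi\}$
has a positive lower bound up to time $T_\ep^\star$. Finally,
$L_8(T_\ep^\star)\leqslant K+\frac12$. This contradicts the definition of
$T_\ep^\star$. Hence $T_\ep^\star>T$, and \eqref{eq:uniform} holds for $k=8$.
The lower bound for $|B^h|$ follows from that for $\{\theta,\psi\}$.

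For $k>8$ we argue by induction. The first estimate of \eqref{eq:closed} at
level $k-1$ bounds $L_k$ on $[0,T]$. The second estimate at level $k$ and
Gronwall's inequality then bound $N_k$ on the same interval. This proves
\eqref{eq:uniform} for smooth data and $\ep\in(0,1]$.

For general data and $\ep\in[0,1]$, take $\ep_n\in(0,1]$ with $\ep_n\to\ep$,
and mollify the data. For large $n$ the mollified data satisfy
\eqref{eq:class} with $\delta/2$ in place of $\delta$, and we take the
corresponding $T$. By \eqref{eq:uniform} and the Arzel\`a--Ascoli theorem, a
subsequence of the solutions converges in $C([0,T];H^{k-1})$. The limit
solves \eqref{eq:pde}--\eqref{eq:data}, with the pressure recovered by the
Leray projection. It satisfies \eqref{eq:uniform} by weak-star lower
semicontinuity. This proves Theorem~\ref{theorem:existence}. \qed

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

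It remains to compare two solutions. No gauge transformation is needed here,
because the estimate for the difference loses no derivative at the level of
$L^2$. The identity behind this fact is known and is also used in
\cite{JO1}.

\begin{proposition}
\label{proposition:difference}
For $n=1,2$, let $(u^n,B^n)\in L^\infty(0,T;H^4)\cap C([0,T];L^2)$ solve
\eqref{eq:pde} with $\ep=\ep_n\in[0,1]$. Put
$(\hat u,\hat B)=(u^1-u^2,B^1-B^2)$. Then
\begin{equation}
\sup_{[0,T]}\|(\hat u,\hat B)\|
\leqslant C\big(\|(\hat u,\hat B)(0)\|+|\ep_1-\ep_2|\big),
\label{eq:difference}
\end{equation}
where $C$ depends only on $T$ and the norm of $(u^1,B^1)$ in
$L^\infty(0,T;H^4)$. The same holds for \eqref{eq:emhd}.
\end{proposition}

\begin{proof}
Let $I=\curl B^1$. Subtracting the equations gives
\begin{align*}
\hat u_t+u^2\cdot\nabla\hat u-B^2\cdot\nabla\hat B+\nabla\hat p
&=\hat B\cdot\nabla B^1-\hat u\cdot\nabla u^1\\
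&\quad+(\nu+\ep_2)\Delta\hat u+(\ep_1-\ep_2)\Delta u^1,\\
\hat B_t+u^2\cdot\nabla\hat B-B^2\cdot\nabla\hat u
&=\hat B\cdot\nabla u^1-\hat u\cdot\nabla B^1
+\ep_2\Delta\hat B+(\ep_1-\ep_2)\Delta B^1\\
&\quad-\curl\big((\curl\hat B)\times B^2+I\times\hat B\big).
\end{align*}
Multiply by $\hat u$ and $\hat B$, integrate, and add. The terms containing
$u^2\cdot\nabla$, $B^2\cdot\nabla$ and $\hat p$ cancel, and the dissipative
terms are nonpositive. The first part of the Hall term contributes nothing,
since $(\curl\hat B)\times B^2$ is orthogonal to $\curl\hat B$. For the
second part we use $\dv I=\dv\hat B=0$:
\[
\int(I\times\hat B)\cdot\curl\hat B\,dz
=\int I\cdot\Big(\frac12\nabla|\hat B|^2-\hat B\cdot\nabla\hat B\Big)dz
=\int(\hat B\cdot\nabla I)\cdot\hat B\,dz .
\]
Since $H^4(\TT^2)\subset W^{2,\infty}(\TT^2)$, we obtain
\[
\frac{d}{dt}\|(\hat u,\hat B)\|^2
\leqslant C\|(\hat u,\hat B)\|^2+C|\ep_1-\ep_2|\,\|(\hat u,\hat B)\| .
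\]
Gronwall's inequality gives \eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Theorem~\ref{theorem:existence} with $\ep=0$ gives a solution that satisfies
\eqref{eq:regularity} and for which $B^h$ has no zeros. It is unique by
Proposition~\ref{proposition:difference}. The time $T$ does not depend on
$k$. So for smooth data \eqref{eq:regularity} holds for every $k$, and the
solution is smooth on $[0,T]\times\TT^2$.

Suppose that a sequence of smooth data satisfying \eqref{eq:class} converges
in $C^\infty$. By \eqref{eq:uniform}, the solutions are bounded in
$H^k((0,T)\times\TT^2)$ for every $k$. By \eqref{eq:difference}, they
converge in $C([0,T];L^2)$ to the solution with the limiting data.
Interpolation gives convergence in $C^\infty([0,T]\times\TT^2)$.
\end{proof}

Remark~\ref{remark:limit} follows from Theorem~\ref{theorem:existence} and
from \eqref{eq:difference} with $\ep_1=0$ and $\ep_2=\ep$. For
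Remark~\ref{remark:continuation}, note that \eqref{eq:frozen} with $\ep=0$
gives $(\p_t+v\cdot\nabla)B^h=B^h\cdot\nabla v^h$. Hence
\[
\min|B^h(t)|\geqslant\min|B_0^h|\,
\exp\Big(-\int_0^t\|\nabla v^h(s)\|_{L^\infty}\,ds\Big).
\]
If the $H^{18}$-norm is bounded on a finite interval $[0,T^*)$, then
\eqref{eq:class} holds on that interval with fixed $\delta$ and $R$.
Theorem~\ref{theorem:main}, applied at a time close to $T^*$, then extends
the solution beyond $T^*$.

\end{document}
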